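\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}

\title{Central $L$-values of weight two newforms and periods of level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be the Teichm\"uller character modulo a prime $p$, and give each newform $f\in\cS_2(p,\omega^{k-2})$ the mass $1-v_p(a_p(f))$. For every $p>k$ these masses add up to $\dim\cS_k(1)$. We show that the forms with $L(f,1)=0$ have mass at most $2k^2$ over all primes $p>k$ together, and we prove the same bound for the self-dual twists of level $p^2$ and root number $+1$. For almost all $p$, the non-vanishing predicted by Brumer's conjecture therefore holds for $100\%$ of the mass in the range $k=o(p/\log p)$. The full range $k<p$ remains open.
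\end{abstract}

\maketitle

\section{Introduction}

In weight two, products of Eisenstein series detect central $L$-values. For a prime $p$, a newform $f\in\cS_2(\Gamma_1(p))$ is a linear combination of Eisenstein series and products of two weight one Eisenstein series on $\Gamma_1(p)$ exactly when $L(f,1)\neq0$. This is due to Borisov--Gunnells \cite{BG}. Dickson--Neururer \cite{DN} proved a version for $\Gamma_0(N)$ and drew attention to its connection with Brumer's conjecture \cite{Brumer}, which predicts that almost all newforms of level $N$ and root number $+1$ have non-zero central value as $N\to\infty$. This leads to our question: In which families of weight two newforms can one show that almost no central value vanishes?\\

Mollified moments give positive proportions. Iwaniec--Sarnak \cite{IS} obtained one half of the forms of root number $+1$ for large prime level, and Balkanova--Frolenkov \cite{BF} studied prime power levels. For $\Gamma_1(p)$ and fixed odd weight, the recent preprint \cite{Gamma1} obtains one half. At level one far more is known, by an algebraic method: Jin \cite{Jin} has proved Zagier's conjecture that $L(h,k/2)\neq0$ for \emph{every} eigenform $h\in\cS_k(1)$ with $4\mid k$ (see also \cite{Prop2}). We transfer such level one results to weight two, with a loss that is negligible on average over the level.\\

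For each prime $p$ fix an isomorphism $\C\cong\overline{\Q}_p$. Let $v_p$ be the valuation with $v_p(p)=1$, and let $\omega$ be the Teichm\"uller character. For even $k$ with $4\leq k<p$, write $\cF(p,k)$ for the set of newforms in $\cS_2(p,\omega^{k-2})$. Every weight two newform of level $p$ and non-trivial character belongs to exactly one of these sets. For such a form $a_p(f)\overline{a_p(f)}=p$, so its \emph{mass}
\[
m(f)=1-v_p(a_p(f))
\]
lies in $[0,1]$. The ordinary forms are those of mass $1$. We will see in Proposition \ref{prop:mass} that
\begin{equation}\label{eq:mass}
\sum_{f\in\cF(p,k)}m(f)=\dim\cS_k(1)=\frac{k}{12}+O(1).
\end{equation}
Call an integer $j$ \emph{admissible} for $k$ if $j=0$, or if $j$ is odd and $1\leq j\leq k-3$. Put
\[
Z_j(p,k)=\sum_{\substack{f\in\cF(p,k)\\ L(f\otimes\omega^{-j},1)=0}}m(f),
\]
where $f\otimes\omega^0=f$. Our main result bounds the vanishing over all levels at once.

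\begin{thm}\label{thm:main}
Let $k\geq4$ be even and let $j$ be admissible for $k$. Then
\[
\sum_{p>k}Z_j(p,k)\log p\leq 2k^2\log k.
\]
Moreover $Z_j(p,k)=0$ for all but at most $2k^2$ primes $p>k$.
\end{thm}

Two choices of $j$ are of particular interest. The choice $j=0$ concerns $\Gamma_1(p)$ and the span of the products of Eisenstein series. For Brumer's conjecture we use the twist $f\otimes\omega^{1-k/2}$, which is a newform on $\Gamma_0(p^2)$. Its local component at $p$ is a principal series $\pi(\chi,\chi^{-1})$ with $\chi(-1)=(-1)^{k/2-1}$, so its root number is $(-1)^{k/2}$. The root number is thus $+1$ exactly when $j=k/2-1$ is admissible. For $12\leq K<p$ we define the two proportions of vanishing
\[
\rho_0(p,K)=\frac{\sum_{k\leq K,\ 4\mid k}Z_{k/2-1}(p,k)}{\sum_{k\leq K,\ 4\mid k}\dim\cS_k(1)},
\qquad
\rho_1(p,K)=\frac{\sum_{k\leq K}Z_0(p,k)}{\sum_{k\leq K}\dim\cS_k(1)}.
\]
Here and below $k$ runs over even integers $\geq4$.

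\begin{thm}\label{thm:density}
Suppose that $12\leq K(p)<p$ and $K(p)=o(p/\log p)$. There is a set of primes of density one along which
\[
\rho_0(p,K(p))\longrightarrow0\qquad\text{and}\qquad\rho_1(p,K(p))\longrightarrow0.
\]
\end{thm}

By \eqref{eq:mass}, each of the two families contains $\gg K(p)^2$ forms of positive mass. So the theorem applies to families of $\gg p^2/(\log p)^{2+\epsilon}$ newforms, inside spaces of dimension $\asymp p^2$. In a shorter range there are no exceptions, and the size of the masses plays no role.

\begin{thm}\label{thm:all}
Let $\epsilon>0$. For a set of primes $p$ of density one the following holds. If $k\leq p^{1/3-\epsilon}$ and $f\in\cF(p,k)$ satisfies $v_p(a_p(f))<1$, then $L(f,1)\neq0$. If in addition $4\mid k$, then $L(f\otimes\omega^{1-k/2},1)\neq0$.
\end{thm}

In particular all these forms $f$ lie in the span of Eisenstein series and products of two Eisenstein series of level $p$.\\

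We now outline the proof. Write $\psi=\omega^{k-2}$. In \S\ref{sec:criterion} we show that the cokernel of the operator $p/U_p$ on the $p$-adic modular symbols of weight two and character $\psi$ is the space of modular symbols of level one and weight $k$ over $\F_p$. Each newform contributes its mass to the length of this cokernel. The twisted winding element maps to a unit multiple of the monomial $X^jY^{k-2-j}$. It follows that $Z_j(p,k)$ is at most the $p$-rank of a group $C_{k,j}$, which measures how far the Hecke translates of this monomial are from generating. This group does not depend on $p$. In \S\ref{sec:generating} we show that it is finite, of order at most $k^{2k^2}$. The theorems are deduced in \S\ref{sec:average}, and \S\ref{sec:examples} works out the case $k=12$.

The congruence between weight two symbols of level $p$ and level one symbols of weight $k$, and its use for special values, are due to Ash--Stevens \cite{AS}. The formula \eqref{eq:mass} reflects Serre's description of the differentials on the Igusa curve (see \cite{Gross}), and we do not claim it as new. The observation that the non-zero algebraic $L$-value of a fixed form is a unit at almost all primes is familiar in Iwasawa theory; see \cite{Greenberg} and the discussion in \cite{GZ}. Our contributions are the inequality of Proposition \ref{prop:criterion}, which needs neither ordinarity nor multiplicity one modulo $p$, and its use uniformly in $k$.\\

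These results fall short of Brumer's conjecture in two ways. First, the whole range is $k<p$, and we miss it by a factor of slightly more than $\log p$. This factor comes from the $\log k$ in the bound for $\log|C_{k,j}|$. Secondly, the method gives no direct information on forms of mass zero. Vanishing is preserved by Galois conjugation, but we do not know how the mass is distributed among the Galois orbits. We therefore do not improve the known proportions for all of $\cS_2(\Gamma_0(p^2))$ or $\cS_2(\Gamma_1(p))$.

\section{Preliminaries}\label{sec:prelim}

We collect the facts about Manin symbols that we need; they can be found in \cite{Merel} and \cite[Chapter 8]{Stein}. The slash operator is normalised so that scalar matrices act trivially. Put
\[
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad
\eta=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
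\]
For a right $\SL_2(\Z)$-module $V$ on which $-1$ acts trivially, let
\[
\M(V)=V/\bigl(V(1+\sigma)+V(1+\tau+\tau^2)\bigr).
\]
This functor is right exact. In both cases considered below, $\eta$ induces an involution of $\M(V)$ that commutes with the Hecke operators. For $n$ prime to the level these operators are given by Merel's formula
\begin{equation}\label{eq:merel}
T_nx=\sum_{\gamma\in\mathcal X_n}x\gamma,\qquad
\mathcal X_n=\left\{\sabcd abcd\in\mathrm M_2(\Z):\ a>b\geq0,\ d>c\geq0,\ ad-bc=n\right\}.
\end{equation}
A superscript $\pm$ on a module over a ring containing $1/2$ denotes an eigenspace of $\eta$. For a linear form $\xi$ we put $\xi^\pm(x)=\xi(x)\pm\xi(x\eta)$.\\

We begin with level one. Let $w=k-2$, and let $V_k$ be the module of homogeneous polynomials of degree $w$ in $\Z[X,Y]$, with the action $P\sabcd abcd=P(aX+bY,cX+dY)$. Write $\M_k=\M(V_k)$ and $e_j=X^jY^{w-j}$. A normalised eigenform $h\in\cS_k(1)$ gives a linear form $r_h(P)=\int_0^{i\infty}h(z)P(z,1)\,dz$ on $\M_k$, and
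\begin{equation}\label{eq:period}
r_h(e_j)=\frac{j!}{(-2\pi i)^{j+1}}L(h,j+1).
\end{equation}
There is also the boundary form $\partial(P)=P(1,0)-P(0,1)$, which is invariant under $\eta$. By the Eichler--Shimura theorem, $\partial$ and the forms $r_h^\pm$ are a basis of $\mathrm{Hom}(\M_k,\C)$. They are eigenvectors of $T_n$, with eigenvalues $\sigma_{k-1}(n)$ and $a_n(h)$ respectively.

\begin{lem}\label{lem:free}
If $p>k$ is prime, then $\M_k\otimes\Z_p$ is a free $\Z_p$-module.
\end{lem}

\begin{proof}
Let $F$ be $\Q_p$ or $\F_p$. The relations in $V_k\otimes F$ are the sum of the subspaces fixed by $\sigma$ and by $\tau$. Since $p\geq5$, the dimensions of these subspaces do not depend on $F$. Their intersection is zero, because $0<w<p$ and so $V_k\otimes F$ is a non-trivial irreducible representation of $\SL_2(\Z)$. Hence $\M_k\otimes\Q_p$ and $\M_k\otimes\F_p$ have the same dimension.
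\end{proof}

Now let $p\geq5$ be prime, and let $\psi$ be a non-trivial even character of $\F_p^\times$ with values in $\Z_p^\times$. Let $I_\psi$ be the $\Z_p$-module generated by symbols $[x]$, for non-zero row vectors $x=(u,v)\in\F_p^2$, subject to $[\lambda x]=\psi(\lambda)[x]$. It is free of rank $p+1$, and integer matrices of determinant prime to $p$ act on it from the right. Put $\M_\psi=\M(I_\psi)$.

By Manin's theorem $\M_\psi$ is the $\psi$-part of $H_1(X_1(p),\text{cusps};\Z_p)$. The symbol $[u,v]$ is the path from $g0$ to $g\infty$, where $g\in\SL_2(\Z)$ has bottom row $(u,v)$ modulo $p$. The involution $\eta$ is induced by $z\mapsto-\overline z$. A form $f\in\cS_2(p,\psi)$ defines a linear form $\xi_f:\M_\psi\to\C\cong\overline{\Q}_p$ by
\[
\xi_f([u,v])=\int_0^{i\infty}(f|g)(z)\,dz.
\]
For a newform $f$, both $\xi_f^+$ and $\xi_f^-$ are non-zero and have eigenvalue $a_n(f)$ under $T_n$ for $p\nmid n$. So for either sign $\epsilon$ the forms $\xi_f^\epsilon$ attached to distinct newforms are linearly independent. The map $z\mapsto-\overline z$ fixes every cusp of $X_1(p)$, so $\M_\psi^-$ is cuspidal, and the $\xi_f^-$ are a basis of its dual over $\overline\Q_p$.\\

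Finally let $W=\sabcd0{-1}p0$. It is an involution of $X_1(p)$ that preserves the set of cusps, inverts the diamond operators and commutes with $z\mapsto-\overline z$. It therefore gives an isomorphism $W:\M_\psi\to\M_{\overline\psi}$ commuting with $\eta$. For a newform $f\in\cS_2(p,\psi)$, write $f^c=\sum\overline{a_n(f)}q^n$. By \cite{AL} there is a constant $\lambda_f\neq0$ such that
\begin{equation}\label{eq:AL}
f|W=\lambda_ff^c,\qquad a_p(f)\overline{a_p(f)}=p,\qquad \psi(n)\overline{a_n(f)}=a_n(f)\quad(p\nmid n).
\end{equation}

\section{A bound for the vanishing modulo $p$}\label{sec:criterion}

In this section $k\geq4$ is even, $p>k$ is prime, and $\psi=\omega^w$. Thus $2\leq w\leq p-3$. Define
\[
R[x]=\sum_{\det(x,y)=1}[y],
\]
where $y$ runs over row vectors in $\F_p^2$. This formula gives maps $I_\psi\to I_{\overline\psi}$ and $I_{\overline\psi}\to I_\psi$. They commute with $\SL_2(\Z)$, and also with $\eta$ because $[-y]=[y]$. We compare them with the map of Ash--Stevens,
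\[
\pi:I_\psi\longrightarrow V_k\otimes\F_p,\qquad[u,v]\longmapsto(uX+vY)^w,
\]
which commutes with all integer matrices of determinant prime to $p$.

\begin{lem}\label{lem:cokernel}
The map $\pi$ induces an isomorphism $\M_\psi/R\M_{\overline\psi}\cong\M_k\otimes\F_p$.
\end{lem}

\begin{proof}
We first show that $R^2=p$. Given non-zero $x$ and $z$, count the $y$ with $\det(x,y)=\det(y,z)=1$. There is one if $x$ and $z$ are linearly independent, there are $p$ if $z=-x$, and otherwise there are none. The sum of the $[z]$ over the non-zero vectors of a line vanishes, since $\psi\neq1$. Hence $R^2[x]=p[x]$.

It follows that the elementary divisors of $R:I_{\overline\psi}\to I_\psi$ are all $1$ or $p$. If this map has rank $a$ modulo $p$, and the map in the other direction has rank $b$ modulo $p$, then $a+b=p+1$.

Since $w<p$, the $w$-th powers of linear forms span $V_k\otimes\F_p$, so $\pi$ is surjective. Also
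\[
\pi R[0,1]=\sum_{t\in\F_p}(X+tY)^w=0,
\]
because $\sum_tt^i=0$ for $0\leq i<p-1$. By equivariance $\pi R=0$, and so $a\leq(p+1)-(w+1)=p-w$. The same argument for $\overline\psi=\omega^{p-1-w}$ gives $b\leq w+1$. Both inequalities must be equalities. As $pI_\psi\subset RI_{\overline\psi}$, we obtain $I_\psi/RI_{\overline\psi}\cong V_k\otimes\F_p$. Now apply the right exact functor $\M$.
\end{proof}

The next two lemmas rest on the identity
\begin{equation}\label{eq:matrix}
W\begin{pmatrix}1&t\\0&p\end{pmatrix}=p\,g_t,\qquad g_t=\begin{pmatrix}0&-1\\1&t\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:up}
For $f\in\cF(p,k)$ and $x\in\M_\psi$ we have $\xi_f^\pm(RWx)=\overline{a_p(f)}\,\xi_f^\pm(x)$.
\end{lem}

\begin{proof}
We have $R[0,1]=\sum_t[1,t]$, and \eqref{eq:matrix} gives $\sum_{t=0}^{p-1}f|g_t=f|W|U_p$. Since $R$ commutes with $\SL_2(\Z)$, it follows that $\xi_f\circ R=\xi_{f|W|U_p}$. Hence $\xi_f\circ RW=\xi_{f|W|U_p|W}$. By \eqref{eq:AL} and $f|W|W=f$, this equals $\overline{a_p(f)}\,\xi_f$. Both $R$ and $W$ commute with $\eta$, so the same holds for $\xi_f^\pm$.
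\end{proof}

For admissible $j$ define an element of $\M_\psi$ by
\[
\be_0=[0,1],\qquad \be_j=\sum_{t\in\F_p^\times}\omega^{j-w}(t)[1,t]\quad(j\text{ odd}).
\]

\begin{lem}\label{lem:winding}
Let $j$ be admissible and put $\epsilon=(-1)^j$. Then $\pi(\be_j)$ is a non-zero scalar multiple of $e_j$. If $f\in\cF(p,k)$ and $L(f\otimes\omega^{-j},1)=0$, then $\xi_f^\epsilon(\be_j)=0$.
\end{lem}

\begin{proof}
Since $[-1,t]=[1,-t]$, we have $\be_j\eta=\epsilon\be_j$, and so $\xi_f^\epsilon(\be_j)=2\xi_f(\be_j)$. For $j=0$ we have $\pi(\be_0)=Y^w$ and $\xi_f(\be_0)=L(f,1)/(-2\pi i)$.

Let $j$ be odd. As $|j-i|<p-1$ for $0\leq i\leq w$, we find
\[
\pi(\be_j)=\sum_{i=0}^w\binom wi e_i\sum_{t\in\F_p^\times}t^{j-i}=-\binom wj e_j,
\]
and $p\nmid\binom wj$. Put $\chi=\omega^{j-w}$. This character is non-trivial, and $\overline\chi=\psi\omega^{-j}$. By \eqref{eq:matrix} and \eqref{eq:AL},
\[
\xi_f(\be_j)=\lambda_f\int_0^{i\infty}\sum_t\chi(t)f^c(z+t/p)\,dz
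=\lambda_fG(\chi)\int_0^{i\infty}\sum_{p\nmid n}\omega^{-j}(n)a_n(f)q^n\,dz,
\]
where $G(\chi)$ is the Gauss sum. The last integral is $L(f\otimes\omega^{-j},1)/(-2\pi i)$.
\end{proof}

\begin{dfn}\label{dfn:C}
For admissible $j$, let $C_{k,j}$ be the quotient of $\M_k$ by the subgroup generated by the elements
\[
x\eta-(-1)^jx\quad(x\in\M_k)\qquad\text{and}\qquad T_ne_j\quad(1\leq n\leq k).
\]
\end{dfn}

This is a finitely generated abelian group whose definition does not involve $p$.

\begin{prop}\label{prop:criterion}
For admissible $j$ and every prime $p>k$,
\[
Z_j(p,k)\leq\dim_{\F_p}(C_{k,j}\otimes\F_p).
\]
\end{prop}

\begin{proof}
For the moment let $\epsilon$ be either sign, and let $\mathcal Z$ be any subset of $\cF(p,k)$. Choose a finite extension $E/\Q_p$ that contains the Hecke eigenvalues of each $f\in\mathcal Z$ and the values of each $\xi_f^\epsilon$. Write $\cO$ for its ring of integers and $e$ for its ramification index. Consider
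\[
\Xi=(\xi_f^\epsilon)_{f\in\mathcal Z}:\M_\psi\otimes\cO\longrightarrow E^{\mathcal Z}.
\]
The $\xi_f^\epsilon$ are linearly independent, so the image $\Lambda$ of $\Xi$ is a lattice of full rank.

Let $A$ be the diagonal matrix with entries $\overline{a_p(f)}=p/a_p(f)$. Since $W$ is an isomorphism, we have $R\M_{\overline\psi}=RW\M_\psi$. By Lemma \ref{lem:up}, $\Xi$ therefore maps $R\M_{\overline\psi}\otimes\cO$ onto $A\Lambda$. Lemma \ref{lem:cokernel} now gives a surjection
\begin{equation}\label{eq:surj}
\M_k\otimes(\cO/p\cO)\longrightarrow\Lambda/A\Lambda.
\end{equation}
The length of the target over $\cO$ is
\begin{equation}\label{eq:length}
e\,v_p(\det A)=e\sum_{f\in\mathcal Z}m(f).
\end{equation}

Now take $\epsilon=(-1)^j$, and let $\mathcal Z$ consist of the $f$ with $L(f\otimes\omega^{-j},1)=0$. The map $\Xi$ kills every element $x\eta-\epsilon x$, and it kills $\be_j$ by Lemma \ref{lem:winding}. The integers $n\leq k$ are prime to $p$, so $\Xi$ also kills each $T_n\be_j$. By \eqref{eq:merel} and Lemma \ref{lem:winding}, $\pi(T_n\be_j)$ is a non-zero scalar multiple of $T_ne_j$. Hence \eqref{eq:surj} factors through $C_{k,j}\otimes(\cO/p\cO)$. This module has length $e\dim_{\F_p}(C_{k,j}\otimes\F_p)$, and we conclude by comparing with \eqref{eq:length}.
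\end{proof}

The same computation gives the total mass.

\begin{prop}\label{prop:mass}
We have $\sum_{f\in\cF(p,k)}m(f)=\dim\cS_k(1)$.
\end{prop}

\begin{proof}
In the previous proof take $\epsilon=-1$ and $\mathcal Z=\cF(p,k)$. Then $\Xi$ identifies $\M_\psi^-\otimes\cO$ with $\Lambda$, so \eqref{eq:surj} identifies $(\M_k\otimes(\cO/p\cO))^-$ with $\Lambda/A\Lambda$. By Lemma \ref{lem:free} and the Eichler--Shimura theorem, the former module has length $e\dim\cS_k(1)$. Now use \eqref{eq:length}.
\end{proof}

\section{Generating level one symbols by a single period}\label{sec:generating}

It remains to bound $C_{k,j}$. For the central period we use the following result.

\begin{thm}[Jin {\cite[Theorem 1]{Jin}}]\label{thm:jin}
If $4\mid k$ and $h\in\cS_k(1)$ is a normalised Hecke eigenform, then $L(h,k/2)>0$.
\end{thm}

\begin{cor}\label{cor:nonzero}
If $j$ is admissible for $k$, then $r_h(e_j)\neq0$ for every normalised eigenform $h\in\cS_k(1)$.
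\end{cor}

\begin{proof}
By \eqref{eq:period} we must show that $L(h,j+1)\neq0$. If $j+1=k/2$, then $j$ is odd and $4\mid k$, so Theorem \ref{thm:jin} applies. Otherwise the functional equation reduces us to an integer point $s\geq k/2+1$. There the Euler product converges absolutely, by Deligne's bound.
\end{proof}

Theorem \ref{thm:jin} is needed only for $j=k/2-1$. In particular our results for $\Gamma_1(p)$ do not depend on it.

\begin{prop}\label{prop:order}
For admissible $j$ the group $C_{k,j}$ is finite, and $|C_{k,j}|\leq k^{2k^2}$.
\end{prop}

\begin{proof}
Put $\epsilon=(-1)^j$. A homomorphism $C_{k,j}\to\C$ pulls back to a linear form
\[
\ell=c\,\partial+\sum_hc_hr_h^\epsilon
\]
on $\M_k$, where $c=0$ if $j$ is odd. Let $G_k$ be the level one Eisenstein series with $a_n(G_k)=\sigma_{k-1}(n)$ for $n\geq1$, and consider
\[
F=c\,\partial(e_j)G_k+\sum_hc_hr_h^\epsilon(e_j)h\in\mathcal M_k(1).
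\]
For $1\leq n\leq k$ we have $a_n(F)=\ell(T_ne_j)=0$. So $F(z)-F(2z)\in\mathcal M_k(\Gamma_0(2))$ vanishes at $\infty$ to order greater than $k/4$, and it is zero by the valence formula. This forces $F$ to be constant, and hence zero. Since $\partial(e_0)=-1$ and $r_h^\epsilon(e_j)=2r_h(e_j)\neq0$ by Corollary \ref{cor:nonzero}, we get $\ell=0$. Thus $C_{k,j}$ is finite.\\

To bound its order, write $\|P\|$ for the sum of the absolute values of the coefficients of $P\in V_k$. The group $C_{k,j}$ is the quotient of $V_k\cong\Z^{k-1}$ by the vectors
\[
e_i(1+\sigma),\qquad e_i(1+\tau+\tau^2),\qquad e_i(\eta-\epsilon),\qquad\sum_{\gamma\in\mathcal X_n}e_j\gamma,
\]
with $0\leq i\leq w$ and $1\leq n\leq k$. Those of the first three kinds have norm at most $3\cdot2^w$. A matrix $\sabcd abcd\in\mathcal X_n$ satisfies
\[
n\geq ad-(a-1)(d-1)=a+d-1,
\]
so $1\leq a,d\leq n$ and $0\leq b,c<n$. Hence $|\mathcal X_n|\leq n^4$ and $\|e_j\gamma\|\leq(2n)^w$ for $\gamma\in\mathcal X_n$. All our vectors therefore have norm at most
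\[
k^4(2k)^{k-2}\leq k^{2k}.
\]
Since $C_{k,j}$ is finite, some $k-1$ of them are linearly independent. The order of $C_{k,j}$ divides their determinant, whose absolute value is at most $k^{2k(k-1)}$ by Hadamard's inequality.
\end{proof}

\section{Averaging over the level}\label{sec:average}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:criterion} and \ref{prop:order},
\[
\sum_{p>k}Z_j(p,k)\log p\leq\sum_{p>k}\dim_{\F_p}(C_{k,j}\otimes\F_p)\log p\leq\log|C_{k,j}|\leq2k^2\log k.
\]
If $Z_j(p,k)\neq0$, then $p$ divides $|C_{k,j}|$. A positive integer that is at most $k^{2k^2}$ has at most $2k^2$ prime factors greater than $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Put $Z(p,k)=Z_0(p,k)+Z_{k/2-1}(p,k)$ if $4\mid k$, and $Z(p,k)=Z_0(p,k)$ otherwise. Theorem \ref{thm:main} gives $\sum_{p>k}Z(p,k)\leq4k^2$. For $K\geq12$ the denominators of $\rho_0(p,K)$ and $\rho_1(p,K)$ are $\gg K^2$, so
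\[
\rho_0(p,K)+\rho_1(p,K)\ll\sum_{k\leq K}\frac{Z(p,k)}{k^2}.
\]
Let $K^*(x)$ be the maximum of $K(p)$ over $13\leq p\leq x$. By assumption $K^*(x)=o(x/\log x)$. Exchanging the order of summation gives
\[
\sum_{13\leq p\leq x}\bigl(\rho_0(p,K(p))+\rho_1(p,K(p))\bigr)
\ll\sum_{k\leq K^*(x)}\frac1{k^2}\sum_{p>k}Z(p,k)\ll K^*(x).
\]
So the non-negative quantity $\rho_0+\rho_1$ has mean value zero over the primes. It therefore tends to zero along a set of primes of density one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
A form with $v_p(a_p(f))<1$ has positive mass. So if the assertion fails for a prime $p\leq x$, then $Z(p,k)\neq0$ for some $k\leq x^{1/3-\epsilon}$ with $k<p$. By Theorem \ref{thm:main} the number of such primes is at most
\[
\sum_{k\leq x^{1/3-\epsilon}}4k^2\ll x^{1-3\epsilon}=o(x/\log x).\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

For given $k$ and $j$, the exceptional primes in Theorem \ref{thm:main} divide the computable integer $|C_{k,j}|$. We illustrate this for $k=12$. By Manin \cite{Manin}, the periods $r_i=r_\Delta(e_i)$ of the discriminant form satisfy
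\[
(r_1:r_3:r_5)=(48:-25:20),\qquad(r_0:r_2:r_4)=(22680:-14\cdot691:9\cdot691).
\]
Let $p\geq13$. By Lemma \ref{lem:free}, an element of $\M_{12}\otimes\Z_p$ is determined by its images under $\partial$ and $r_\Delta^\pm$. Note also that $e_i=\pm e_{10-i}$ in $\M_{12}$.

\begin{enumerate}
\item $j=5$. The minus part is generated by $e_1,e_3,e_5$. As $p\nmid20$, it is generated by $e_5$ alone. Hence $C_{12,5}\otimes\F_p=0$.
\item $j=0$. The plus part is generated by $e_0,e_2,e_4$. The elements $e_2$, $e_4$ and $y=(T_2-2049)e_0$ are killed by $\partial$, and
\[
r_\Delta(y)=(-24-2049)r_0=-3\cdot691\,r_0.
\]
Since $22680=2^3\cdot3^4\cdot5\cdot7$, both $e_2$ and $e_4$ lie in $\Z_py$, even for $p=691$. Hence $C_{12,0}\otimes\F_p=0$.
\end{enumerate}

So there are no exceptional primes in these two cases. For every $p\geq13$, each newform $f\in\cS_2(p,\omega^{10})$ with $v_p(a_p(f))<1$ satisfies $L(f,1)\neq0$ and $L(f\otimes\omega^{-5},1)\neq0$. By Proposition \ref{prop:mass} such a form exists, whether or not $\Delta$ is ordinary at $p$.

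\end{document}
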